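# Angular velocity of rotating black holes with the maximal lapse – existence of initial data for arbitrary spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Feng and Lau construct binary black hole initial data from angular velocities prescribed at the horizons. They take the conformal metric to be flat and choose a lapse that decouples the equations but does not preserve maximal slicing. We solve the problem with the maximal lapse, for any number of coaxial black holes and any Brill conformal metric that admits time-symmetric data. The equations are then the extended conformal thin sandwich system. We prove that smooth solutions exist for arbitrary angular momenta and arbitrary conformal shear of the horizons, with no smallness assumption. If the angular velocity itself is prescribed, solutions exist at small amplitude and not at large amplitude. For rigid rotation, and for a dense class of non-uniform profiles, there is a second, strong-field solution, and a connected family of solutions reaches every mass above the time-symmetric one. The proofs rest on a Liouville theorem for the coupled system.

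## 1. Introduction

This paper studies the construction of vacuum initial data from the rotation of black hole horizons, proposed by Huang, Feng and Lau [1]. In the Kerr metric the momentum constraint is a scalar elliptic equation for the angular velocity $\Omega$. In [1] such an equation is solved numerically for two black holes, with $\Omega$ prescribed and possibly non-uniform on each horizon. Two simplifications are made there: the conformal metric is flat, and the lapse is the sixth power of the conformal factor. The second makes $\Omega$ independent of the geometry. It also changes the meaning of $\Omega$, since this lapse does not keep the slicing maximal.

We remove both simplifications. The lapse will solve the maximal slicing equation, as the Kerr lapse does, and the conformal metric will be of Brill type, an extension suggested in [1]. This leads to the extended conformal thin sandwich (XCTS) system [2, 3], a standard tool for computing black hole data [4, 5].

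The existence theorems of Maxwell [6], Dain [7] and Dain, Jaramillo and Krishnan [8] allow marginally trapped boundaries, but they concern the constraints alone, which decouple. With the lapse equation included, uniqueness and solvability both become delicate. Two branches of solutions were found numerically by Pfeiffer and York [9], and for spinning black holes by Lovelace, Owen, Pfeiffer and Chu [10]. This behaviour has been explained in a scalar model [11], and by a local bifurcation analysis that assumes the linearised system develops a kernel [12]. We know of no earlier existence theorem for the XCTS system with rotating black hole boundaries and large data. We prove one in axisymmetry. For the horizon condition of [1] we also prove that the angular velocity is bounded and that a second branch exists.

The main new step is a Liouville theorem. It combines a differential inequality for the Dirichlet energy, of the kind used by Morrey for quasi-conformal maps [13], with an explicit growth estimate derived from the Hamiltonian and lapse equations. The rescaling method of Gidas and Spruck [14] turns it into a priori bounds, and Leray–Schauder degree theory then gives solutions.

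Section 2 derives the equations from the form of the Kerr metric. Section 3 states the boundary value problem and the two main theorems, which are proved in Section 4. Section 5 contains concluding remarks.

## 2. Angular velocity of a rotating black hole and the maximal lapse

In quasi-isotropic coordinates, a Boyer–Lindquist slice of the Kerr metric has

$$
\gamma=\psi^4\left[e^{2b}(d\rho^2+dz^2)+\rho^2d\phi^2\right],\qquad K_{ij}=-\alpha^{-1}\phi_{(i}\partial_{j)}\Omega . \tag{1}
$$

Here $\alpha$ is the lapse, $-\Omega\,\partial_\phi$ is the shift, and $\phi_i=\gamma_{ij}(\partial_\phi)^j$. The lapse satisfies $\Delta_\gamma\alpha=|K|^2\alpha$.

Now let $\psi,\alpha,\Omega,b$ be arbitrary axisymmetric functions in (1). Then $\operatorname{tr}K=0$, and $\partial_t\gamma=0$ at the initial instant. The equation $\Delta_\gamma\alpha=|K|^2\alpha$ says that $\partial_t\operatorname{tr}K=0$ as well. From here on $\nabla$, $\Delta$ and the volume element are those of flat space. Put

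$$
\chi=\alpha\psi,\qquad w=\frac{\psi^7}{\chi},\qquad Q=\psi^4e^{2b}|K|^2=\frac{\psi^6\rho^2|\nabla\Omega|^2}{2\chi^2}. \tag{2}
$$

The metric in brackets in (1) has scalar curvature $-2e^{-2b}(b_{\rho\rho}+b_{zz})$. With $L=\Delta+\frac14(b_{\rho\rho}+b_{zz})$, the Hamiltonian constraint, the lapse equation and the momentum constraint become

$$
L\psi=-\tfrac18Q\psi,\qquad L\chi=\tfrac78Q\chi,\qquad \nabla\cdot(w\rho^2\nabla\Omega)=0 . \tag{3}
$$

The last equation is the $\phi$ component of the momentum constraint. The other components vanish because $K$ is odd under $\phi\to-\phi$. We shall use the identities

$$
Q\psi\chi=\tfrac12w\rho^2|\nabla\Omega|^2,\qquad Q=\tfrac12\psi^{-8}w^2\rho^2|\nabla\Omega|^2 . \tag{4}
$$

If $\rho$ is read as the distance to a line in $\mathbb R^5$, the last equation in (3) becomes $\nabla\cdot(w\nabla\Omega)=0$ in five dimensions. Elliptic estimates for $\Omega$ near the axis will always be taken in that form.

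The construction of [1] sets $b=0$ and $w=1$ and omits the middle equation in (3). That equation would then require $Q=24|\nabla\ln\psi|^2$. This fails near infinity, where the left side is $O(r^{-6})$ and the right side is of order $r^{-4}$.

## 3. Angular velocities of black holes as initial data

Let $\mathcal M$ be $\mathbb R^3$ minus $N$ open balls with disjoint closures, centred on the $z$ axis. Their boundaries $S_A$ have radii $a_A$ and polar angle $\theta$. The flat unit normal pointing into $\mathcal M$ is $\nu$. The origin is the centre of one ball, so that $r=|x|$ is bounded below on $\mathcal M$. The function $b$ is smooth and axisymmetric, vanishes on the axis, and satisfies $\partial^kb=O(r^{-2-k})$.

### 3.1. Boundary conditions

At infinity we require $\psi-1,\chi-1=O(r^{-1})$ and $\Omega=O(r^{-3})$, with each derivative decaying one order faster. On $S_A$ we impose

$$
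\partial_\nu\psi+\left(\frac1{2a_A}+\frac{\partial_\nu b}4\right)\psi=0,\qquad \partial_\nu\alpha=\kappa\alpha, \tag{5}
$$

where $\kappa\ge0$ is a given smooth axisymmetric function. The first condition makes $S_A$ minimal. Since $K(\nu,\nu)=0$, both null expansions vanish, and this is the horizon condition of [1]. For $b=0$, the choice $\kappa=1/(2a_A)$ gives the lapse condition $\partial_\nu(\alpha\psi)=0$ used in [5, 10]. A *solution* means a smooth axisymmetric solution of (3) and (5) with $\psi,\chi>0$ and the stated decay. Its ADM mass is denoted by $m$.

We call $(\mathcal M,b)$ a *background* if it carries time-symmetric data, that is, a solution $\psi_0>0$ of $L\psi_0=0$ with the boundary conditions above. The mass of these data is $m_0$. This hypothesis is equivalent to positivity of the Yamabe invariant with boundary, and it is necessary for any solution to exist [6, 8]. It holds for the conformal class of a subextremal Kerr exterior. For $b=0$ it holds for one ball, and for two balls at any separation [15, 8].

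A *profile* is a smooth axisymmetric function $\omega$ on $\partial\mathcal M$. The angular momentum of the $A$th black hole is

$$
J_A=-\frac1{16\pi}\oint_{S_A}w\rho^2\,\partial_\nu\Omega\;dS . \tag{6}
$$

We consider two ways to prescribe the rotation:

$$
J_1,\dots,J_N\ \text{given},\qquad w\,\partial_\theta\Omega=\partial_\theta\omega\quad\text{on }\partial\mathcal M; \tag{J}
$$

$$
\Omega=\lambda\omega\quad\text{on }\partial\mathcal M,\qquad\lambda\ge0 . \tag{D}
$$

Condition (J) fixes the conformal shear $\psi^2K_{\theta\phi}=-\frac12\rho^2\partial_\theta\omega$. This is also what the profile fixes in [1], where $w=1$. If $\omega$ is constant on each sphere, the horizons rotate rigidly. Condition (D) prescribes the angular velocity itself.

### 3.2. Main results

Fix a background and the function $\kappa$.

**Theorem 1.** *For all real numbers $J_1,\dots,J_N$ and every profile $\omega$, there is a solution satisfying (J).*

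In particular, every axisymmetric data set of [1] has a counterpart with the maximal lapse, the same angular momenta and the same conformal shear.

Call a profile *tame* if on each $S_A$ one of the following holds: $\omega$ is constant, or $\partial_\theta\omega$ has only zeros of finite order and $\partial_\theta^2\omega=0$ at both poles. Examples are the profiles with $\partial_\theta\omega=\sin^3\theta\,F_A(\cos\theta)$ for polynomials $F_A$. These are dense in the $C^1$ norm.

**Theorem 2.** *Let $\omega\not\equiv0$ be a profile and impose (D).*

*(a) There is a solution for all sufficiently small $\lambda$, and none for sufficiently large $\lambda$.*

*If $\omega$ is tame, the following also hold.*

*(b) There is a largest $\lambda$ for which a solution exists. Every solution with $\lambda>0$ has $m\le C\lambda^{-3}$.*

*(c) A connected family of solutions starts from the time-symmetric data, and on it $m$ takes every value in $[m_0,\infty)$.*

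*(d) For all sufficiently small $\lambda>0$ there are at least two solutions. As $\lambda\to0$, the mass of one tends to $m_0$ and the mass of the other tends to infinity.*

## 4. Existence of the initial data

We use standard maximum principles and linear elliptic estimates [16] without further comment. Write $\psi=\psi_0u$, $\chi=\psi_0v$ and $\mathcal Lf=\psi_0^{-2}\nabla\cdot(\psi_0^2\nabla f)$. The first two equations in (3), together with (5), read

$$
\mathcal Lu=-\tfrac18Qu,\quad\partial_\nu u=0;\qquad \mathcal Lv=\tfrac78Qv,\quad\partial_\nu v=\kappa v;\qquad u,v\to1 . \tag{7}
$$

Let $v_0$ be the solution $v$ for $Q=0$. It has a positive lower bound. For any $Q\ge0$, positive solutions of (7) satisfy

$$
u\ge1,\qquad v_0^8u^{-7}\le v\le1 . \tag{8}
$$

The bounds $u\ge1$ and $v\le1$ follow from the maximum principle. So does the remaining one, because $F=v_0^8u^{-7}$ satisfies

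$$
\mathcal LF=\left(\tfrac78Q+56|\nabla\ln(v_0/u)|^2\right)F,\qquad \partial_\nu F=8\kappa F\ge\kappa F .
$$

In particular $w\ge\psi_0^6$.

### 4.1. A Poincaré inequality on the sphere

For a function of $\theta$ write $\langle f\rangle=\frac12\int_0^\pi f\sin\theta\,d\theta$. In the variable $s=\ln\tan(\theta/2)$ we have $\sin\theta\,d\theta=\operatorname{sech}^2s\,ds$ and $\int f_s^2\,ds=2\langle f_\theta^2\rangle$.

**Lemma 3.** *Let $\Phi$ be a smooth axisymmetric function on the sphere. Put $W=e^{-\Phi}\sin^3\theta$ and $E=\langle\Phi_\theta^2\rangle$. Let $\mu>0$ be the largest number such that*

$$
\mu^2\min_{c}\int_0^\pi W(f-c)^2d\theta\le\int_0^\pi Wf_\theta^2\,d\theta
$$

*for all $f$. Then $2\mu+\frac1{14}E\ge\frac{33}{20}$.*

*Proof.* The number $\mu^2$ is the first positive eigenvalue of a weighted Laplacian on $S^4$, restricted to functions of $\theta$. Its eigenfunction is smooth, solves $(Wf_\theta)_\theta=-\mu^2Wf$, and vanishes at some $\theta_0\in(0,\pi)$. Integrate twice on $(0,\theta_0)$ and evaluate where $|f|$ is largest. This gives

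$$
\mu^{-2}\le\int_0^{\theta_0}\!\!\int_0^\theta\frac{\sin^3\theta'}{\sin^3\theta}\,e^{\Phi(\theta)-\Phi(\theta')}\,d\theta'd\theta .
$$

Let $k_-$ and $k_+$ be the integrals of $\Phi_s^2\,ds$ over $\theta<\theta_0$ and $\theta>\theta_0$, so that $k_-+k_+=2E$. Put $y=e^{2s}=\tan^2(\theta/2)$. Since $\Phi_s\le2+\Phi_s^2/8$, the exponential is at most $e^{k_-/8}y/y'$. Moreover

$$
\int_0^\theta\frac{\sin^3\theta'}{y'}\,d\theta'=\frac83\left(1-\frac1{(1+y)^3}\right),\qquad \frac{y\,d\theta}{\sin^3\theta}=\frac{(1+y)^2}{8y}\,dy .
$$

The product of these two expressions is $\left(1+\frac{y^2}{3(1+y)}\right)dy\le(1+\frac y3)\,dy$. The same argument applies on $(\theta_0,\pi)$ after reflection. With $I(y)=y+y^2/6$ and $y_0=\tan^2(\theta_0/2)$, we obtain

$$
\mu^{-2}\le e^{k_-/8}I(y_0),\qquad \mu^{-2}\le e^{k_+/8}I(1/y_0). \tag{9}
$$

By reflection we may assume $y_0\ge1$.

If $y_0\le3$, multiply the two inequalities:

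$$
\mu^{-4}\le e^{E/4}\left(1+\frac{y_0}6\right)\left(1+\frac1{6y_0}\right)\le\frac{19}{12}e^{E/4}.
$$

As $0.891^4<12/19$, this gives $2\mu\ge1.782\,e^{-E/16}$.

If $y_0\ge3$, multiply the first inequality by the square of the second:

$$
\mu^{-6}\le e^{E/2}\left(\frac1{y_0}+\frac16\right)\left(1+\frac1{6y_0}\right)^2\le\frac{361}{648}e^{E/2}.
$$

As $1.1^6<648/361$, this gives $2\mu\ge2.2\,e^{-E/12}$.

Finally, minimising over $E$ shows that $Ae^{-E/B}+\frac E{14}\ge\frac B{14}\left(1+\ln\frac{14A}B\right)$. In the first case the right side is $\frac87(1+\ln1.55925)>\frac87\cdot1.444>1.65$. In the second it is $\frac67(1+\ln\frac{77}{30})>\frac67\cdot1.94>1.65$. ∎

### 4.2. Solutions without a horizon

In this subsection $b=0$, the domain is all of $\mathbb R^3$, and nothing is assumed at infinity. Put $t=\ln r$ and

$$
E(t)=\left\langle(\partial_\theta\ln w)^2\right\rangle,\qquad D(t)=\int_{r<e^t}Q\psi\chi\,dx .
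$$

**Lemma 4.** *Let $\psi,\chi>0$ be axisymmetric $C^2$ solutions of $\Delta\psi=-\frac18Q\psi$ and $\Delta\chi=\frac78Q\chi$ on $\mathbb R^3$, for some $Q\ge0$. There are constants $c,C>0$ and a sequence $T\to\infty$ along which*

*(a) $D(T)\le C\exp\left(\frac{23}{14}T-\frac1{14}\int_0^TE\,dt\right)$;*

*(b) $\psi^3/\chi\ge c\,e^{-25T/7}$ on the circle $r=e^T$, $\theta=\pi/2$.*

*Proof.* Put $U=\ln\psi$, $V=\ln\chi$, $p=-\langle U_t\rangle$, $q=\langle V_t\rangle$ and $\sigma=7p-q$. The source $Q$ cancels in the combination

$$
\Delta(7U+V)=-7|\nabla U|^2-|\nabla V|^2 .
$$

Averaging over spheres gives

$$
\sigma'+\sigma=\Gamma,\qquad \Gamma:=\left\langle7U_t^2+7U_\theta^2+V_t^2+V_\theta^2\right\rangle\ge7p^2+q^2+\tfrac18E . \tag{10}
$$

Here we used $(7U_\theta-V_\theta)^2\le8(7U_\theta^2+V_\theta^2)$.

The function $e^t\sigma$ is nondecreasing and tends to zero as $t\to-\infty$, so $\sigma\ge0$. Also $\Gamma\ge\sigma^2/8$, so $\sigma\le8$, since otherwise $\sigma$ would blow up at finite $t$. Integrating (10) therefore gives

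$$
\int_0^T\left(7p^2-7p+q^2+q+\tfrac18E\right)dt\le8 . \tag{11}
$$

It also shows that every unit interval contains a point $T$ with $\Gamma(T)\le16$. We take the sequence from these points.

Let $f$ be $U+V$ or $3U-V$ at such a $T$. Then

$$
|f(\theta)-f(\pi/2)|\le\left(2\langle f_\theta^2\rangle|s|\right)^{1/2}\le C|s|^{1/2}.
$$

Integrating against $\operatorname{sech}^2s\,ds$ gives $|f(\pi/2)-\langle f\rangle|\le C$ and $\langle e^{2f}\rangle\le Ce^{2\langle f\rangle}$.

Since $Q\psi\chi=\nabla\cdot(\psi\nabla\chi-\chi\nabla\psi)$, the Cauchy–Schwarz inequality yields

$$
D(T)=4\pi e^T\left\langle e^{U+V}(V_t-U_t)\right\rangle\le Ce^{T+\langle U+V\rangle}\le C\exp\int_0^T(1+q-p)\,dt .
$$

Now $4p^2-3p\ge-\frac9{16}$ and $\frac47q^2-\frac37q\ge-\frac9{112}$. Adding these gives

$$
1+q-p\le\tfrac{23}{14}+\tfrac47\left(7p^2-7p+q^2+q\right),
$$

and (a) follows from (11).

For (b), the value of $3U-V$ on the equator is at least $-C-\int_0^T(3p+q)\,dt$. Use $3p+q\le\frac{25}7+(7p^2-7p+q^2+q)$ and (11). ∎

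**Proposition 5 (Liouville theorem).** *Every smooth axisymmetric solution of (3) on $\mathbb R^3$ with $b=0$ and $\psi,\chi>0$ has $Q\equiv0$.*

*Proof.* Put $W=w\sin^3\theta$. By (4),

$$
D'(t)=\pi r^3\int_0^\pi W(\Omega_t^2+\Omega_\theta^2)\,d\theta .
$$

The field $w\rho^2\nabla\Omega$ is divergence free, so its flux through each sphere is zero. Integration by parts gives, for any constant $c$,

$$
D(t)=\pi r^3\int_0^\pi W(\Omega-c)\,\Omega_t\,d\theta .
$$

Choose $c$ optimally and apply Lemma 3 with $\Phi=-\ln w$. We find

$$
D'\ge2\mu D\ge\left(\tfrac{33}{20}-\tfrac1{14}E\right)D .
$$

If $Q\not\equiv0$, then $D>0$ for large $t$, and so

$$
D(T)\ge c\exp\left(\tfrac{33}{20}T-\tfrac1{14}\int_0^TE\,dt\right)
$$

for large $T$, with $c>0$. This contradicts Lemma 4(a), because $\frac{33}{20}>\frac{23}{14}$. ∎

### 4.3. A curvature bound

In this subsection and the next we consider one of two classes of solutions:

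- *class J*: solutions of (J) with data $(\tau J_A,\tau\omega)$, where $0\le\tau\le1$;
- *class D*: solutions of (D) with a fixed tame $\omega$ and any $\lambda\ge0$.

Constants $c,C>0$ may depend on the background, $\kappa$, $J_A$ and $\omega$. They do not depend on $\tau$, $\lambda$ or the solution.

**Proposition 6.** *In either class,*

$$
G:=\sqrt Q+|\nabla\ln\psi|+|\nabla\ln\chi|\le C/r . \tag{12}
$$

*Proof.* For each solution $rG\to0$ at infinity, so $rG$ attains its maximum. Suppose that these maxima, attained at points $x_n$, tend to infinity along a sequence of solutions. We pass to subsequences freely.

*Rescaling.* Put $\varepsilon=1/G(x_n)$, so that $\varepsilon/|x_n|\to0$, and use the coordinates $(x-x_n)/\varepsilon$. Let $\hat\rho=\rho/\varepsilon$. If $\hat\rho(x_n)$ stays bounded, set $d=1$. Otherwise set $d=\hat\rho(x_n)\to\infty$. Define

$$
\hat\psi=\frac\psi{\psi(x_n)},\qquad\hat\chi=\frac\chi{\chi(x_n)},\qquad\hat w=\frac{\hat\psi^7}{\hat\chi},\qquad\hat\Omega=\frac{\varepsilon d\,\psi(x_n)^3}{\chi(x_n)}\,\Omega .
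$$

In the new coordinates,

$$
\hat Q:=\varepsilon^2Q=\tfrac12\hat\psi^6\hat\chi^{-2}(\hat\rho/d)^2|\nabla\hat\Omega|^2 .
$$

The function $\hat G=\varepsilon G$ equals $1$ at the origin and is at most $1+o(1)$ on bounded sets. Hence $\ln\hat\psi$ and $\ln\hat\chi$ are locally uniformly bounded and Lipschitz.

The rescaled domains converge to $\mathbb R^3$ or to a half-space. In the second case $x_n$ converges to a point of $\partial\mathcal M$ and $\varepsilon\to0$. The rescaled potential in $L$ tends to zero, and the conditions (5) tend to Neumann conditions.

*Boundary values of $\hat\Omega$.* Suppose the limit is a half-space. In class J, the tangential gradient of $\hat\Omega$ is $\tau\varepsilon^2d\,\psi(x_n)^{-4}\hat w^{-1}$ times the unscaled tangential gradient of $\omega$. Since $\varepsilon d$ is bounded and $\psi\ge c$, it tends to zero in the local Lipschitz norm.

In class D there is nothing to prove if $\omega$ is constant on the sphere in question. Otherwise, near the limit point, $\partial_\theta\omega=(\theta-\theta_\infty)^kg(\theta)$ with $g(\theta_\infty)\ne0$. The tangential derivative of $\hat\Omega$ is then a polynomial of degree at most $k$ in the rescaled arclength, multiplied by a factor that tends smoothly to $1$. The bound on $\hat Q$ bounds this polynomial on a fixed arc away from the axis, and hence bounds its coefficients.

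In both classes, therefore, the boundary values of $\hat\Omega$ are locally bounded in $C^{1,1}$ up to an additive constant.

*Convergence.* The function $\hat\Omega$ solves a divergence-form equation with a locally Lipschitz, locally uniformly positive coefficient. If $d=1$, this is the equation in $\mathbb R^5$ with coefficient $\hat w$. If $d\to\infty$, it is the equation in the meridian plane with coefficient $\hat w(\hat\rho/d)^3$. In either case the bound on $\hat Q$ bounds $\nabla\hat\Omega$ locally in $L^2$.

After subtracting a constant, $\hat\Omega$ is thus locally bounded in $C^{1,1/2}$ up to the boundary. Then $\hat Q$ is bounded in $C^{1/2}$, and $\hat\psi,\hat\chi$ are bounded in $C^{2,1/2}$. We obtain a limit with $\hat G\le1$ everywhere and $\hat G=1$ at one point. If it is defined on a half-space, extend $\hat\psi,\hat\chi,\hat Q$ by even reflection. The hypotheses on the first two equations in Lemma 4 then hold on $\mathbb R^3$.

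*The limit has $\hat Q\equiv0$.* If $d\to\infty$, the limit depends on two Cartesian variables only. A positive superharmonic function on the plane is constant, so $\hat\psi$ is constant and $\hat Q=0$.

If $d=1$ and there is no boundary, apply Proposition 5.

If $d=1$ and there is a boundary, the points $x_n$ converge to a pole, and the limiting boundary is a plane orthogonal to the axis. In class J, $\hat\Omega$ is constant on this plane. In class D we have $\partial_\rho\hat\Omega=c_0\rho^k$ there, with $k\ge3$ by tameness. If $c_0\neq0$, then $\hat Q\le1$ forces $\hat\psi^3/\hat\chi\le C\rho^{-4}$ on the plane for $\rho\ge1$. This contradicts Lemma 4(b), since $25/7<4$.

So $\hat\Omega$ is constant on the plane in both classes. Subtract this constant and extend $\hat\Omega$ by odd reflection. The result solves (3) on $\mathbb R^3$ and is smooth by elliptic regularity. Proposition 5 again gives $\hat Q=0$.

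In every case $\hat\psi$ and $\hat\chi$ are positive harmonic functions on $\mathbb R^3$, hence constant. This contradicts $\hat G=1$ at a point. ∎

### 4.4. Bounds in terms of the mass

Choose $R_0$ so that all the balls lie well inside $r<R_0$, and let $\mathcal K=\mathcal M\cap\{r\le R_0\}$. By (12), each of $u,v,w$ varies by at most a fixed factor on $\mathcal K$ and on each shell $R\le r\le2R$ with $R\ge R_0$. Let $u_H$ and $v_H$ be the maxima of $u$ and $v$ on $\mathcal K$. Put

$$
\delta=m-m_0=\frac1{16\pi}\int_{\mathcal M}\psi_0^2Qu\,dx,\qquad \mathcal D=\int_{\mathcal M}Q\psi\chi\,dx . \tag{13}
$$

The formula for $\delta$ comes from integrating (7), since $u=1+\delta/(2r)+o(1/r)$. Let $\mathcal X$ be the Banach space of axisymmetric $C^1$ functions on $\mathcal M$ with finite norm

$$
\|h\|=\sup\left(r^{1/2}|h|+r^{3/2}|\nabla h|\right).
$$

**Lemma 7.** *In either class,*

$$
c\,u_H/r\le u\le C(1+\delta),\qquad \delta\le C(1+\mathcal D). \tag{14}
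$$

*Moreover, a bound on $m$ implies a bound on $\|7\ln u-\ln v\|$.*

*Proof.* Let $H$ solve $\mathcal LH=0$ in $r>R_0$, with $H=1$ at $r=R_0$ and $H\to0$ at infinity. It is comparable to $1/r$. Since $u$ is a supersolution, $u\ge c\,u_HH$, which gives the lower bound on $u$.

For $R\ge R_0$, the same comparison gives $u-1\ge c\,(\min_{r=R}u-1)RH$ in $r\ge R$. Letting $r\to\infty$ yields $\min_{r=R}u\le1+C\delta$. The upper bound on $u$ follows, because $u$ varies by a bounded factor on each shell and on $\mathcal K$.

The function $v$ is a subsolution with $\partial_\nu v\ge0$. Its maximum over $\mathcal M\cap\{r\le R\}$ is therefore attained on $r=R$. Hence $v\ge c\,v_H$ everywhere, and (13) gives $v_H\delta\le C\mathcal D$. Consequently

$$
u_Hv_H\le C(v_H+v_H\delta)\le C(1+\mathcal D).
$$

Now integrate $\nabla\cdot[\psi_0^2(u\nabla v-v\nabla u)]=Q\psi\chi$ over $\mathcal M$. The flux of $v$ at infinity is nonnegative by (7), so

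$$
2\pi\delta\le\mathcal D+\oint_{\partial\mathcal M}\kappa\psi_0^2uv\,dS\le C(1+\mathcal D).
$$

Finally, suppose $m$ is bounded. By (8), (13) and (14), $u$ and $v$ are bounded above and below, and $\int Q$ is bounded. By (12), $|\nabla w|\le C/r$. The interior gradient estimate for $\Omega$ on shells in $\mathbb R^5$ gives $Q\le Cr^{-3}\int Q\le Cr^{-3}$. Since $\mathcal Lr^{-1/2}\le-cr^{-5/2}$ for large $r$, comparison in (7) gives $|u-1|+|v-1|\le Cr^{-1/2}$. Gradient estimates on shells, together with (12) on $\mathcal K$, complete the bound in $\mathcal X$. ∎

### 4.5. The equations as a fixed point problem

Given $h\in\mathcal X$, set $w=\psi_0^6e^h$ and proceed in three steps.

First solve the linear equation $\nabla\cdot(w\rho^2\nabla\Omega)=0$ with $\Omega\to0$ at infinity. For (D) this is an exterior Dirichlet problem in $\mathbb R^5$. For (J) the boundary values are $c_A+\int_0^\theta w^{-1}\partial_\theta\omega\,d\theta$. The constants $c_A$ are uniquely determined by (6), because the capacitance matrix of the $N$ spheres is positive definite. Since $\nabla\ln w=O(r^{-3/2})$, the function $r^{-3}-r^{-13/4}$ is a supersolution for large $r$. Thus $\Omega=O(r^{-3})$ and $\nabla\Omega=O(r^{-4})$.

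Next put $P=\frac12\psi_0^{-8}w^2\rho^2|\nabla\Omega|^2=O(r^{-6})$ and solve

$$
\mathcal Lu=-\tfrac18Pu^{-7},\qquad\partial_\nu u=0,\qquad u\to1 .
$$

The constant $1$ is a subsolution. The solution of the linear problem with right side $-P/8$ is a supersolution. So a positive solution exists, and it is unique by monotonicity.

Finally solve the linear problem for $v$ in (7) with $Q=Pu^{-8}$, and define

$$
\mathcal T(h)=7\ln u-\ln v .
$$

For $b=0$ and $w=1$, the first two steps are the axisymmetric construction of [1].

On bounded sets of $h$ and of the parameter $\tau$ or $\lambda$, these steps and (8) give uniform bounds $|\partial^k\mathcal T(h)|\le Cr^{-1-k}$ for $k\le2$. So $\mathcal T$ is compact. It is jointly continuous because each step has a unique solution, and the mass (13) is continuous for the same reason.

By (4), the fixed points of $\mathcal T$ are exactly the solutions. Their smoothness and the decay of higher derivatives follow by elliptic regularity. When $\tau=0$ or $\lambda=0$, the map $\mathcal T$ is constant, with value $h_0=-\ln v_0$.

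### 4.6. Prescribed angular momenta

*Proof of Theorem 1.* Consider a solution in class J. Let $r_A$ be the distance to the centre of $S_A$, and put $\Omega_0=\sum_A2\tau J_A/r_A^3$. The field $\rho^2\nabla\Omega_0$ is divergence free and has the same flux through each $S_A$ as $w\rho^2\nabla\Omega$.

On each $S_A$, subtract from $\Omega$ its value at the north pole. Extend the resulting function radially and cut it off within a fixed collar in $\mathcal K$. Call the sum of these extensions $\Omega_1$. By (J), $|\nabla\Omega_1|\le C/\min_{\mathcal K}w$.

Since $\Omega-\Omega_1$ is constant on each $S_A$, integration by parts gives

$$
\int_{\mathcal M}w\rho^2\left(\nabla\Omega-w^{-1}\nabla\Omega_0\right)\cdot\left(\nabla\Omega-\nabla\Omega_1\right)dx=0 .
$$

By (4) and the Cauchy–Schwarz inequality,

$$
\mathcal D\le C\int_{\mathcal M}\rho^2\left(w^{-1}|\nabla\Omega_0|^2+w|\nabla\Omega_1|^2\right)dx\le C .
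$$

The last step uses $w\ge\psi_0^6$ and $\max_{\mathcal K}w\le C\min_{\mathcal K}w$.

Lemma 7 now bounds the mass, and hence bounds all fixed points in $\mathcal X$, uniformly for $0\le\tau\le1$. The Leray–Schauder degree of $\mathrm{id}-\mathcal T$ on a large ball is therefore independent of $\tau$. It equals $1$ at $\tau=0$, so there is a fixed point at $\tau=1$. ∎

### 4.7. Prescribed angular velocity

*Proof of Theorem 2.* (a) On a bounded subset of $\mathcal X$ we have $P\le C\lambda^2r^{-6}$. For small $\lambda$ this gives

$$
\|\mathcal T(h)-h_0\|\le C\lambda^2, \tag{15}
$$

with $C$ depending on the subset. So for small $\lambda$ the degree on the unit ball about $h_0$ is $1$. This yields a solution whose mass tends to $m_0$ as $\lambda\to0$.

For nonexistence, multiply the first equation in (7) by $\psi_0^2f^2/u$ and integrate by parts. We obtain

$$
\int_{\mathcal M}\psi_0^2Qf^2\,dx\le8\int_{\mathcal M}\psi_0^2|\nabla f|^2\,dx .
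$$

Take $f=1/r$. By (8), $Q\ge c\rho^2|\nabla\Omega|^2$, so $\int(\rho/r)^2|\nabla\Omega|^2\,dx\le C$.

Choose a connected Lipschitz subdomain of $\mathcal M$ on which $\rho\ge cr$. Choose it to agree with the cone $\rho>r/2$ outside a compact set, and to border an open piece of $\partial\mathcal M$ where $\omega\ne0$. The trace inequality on this subdomain, for functions vanishing at infinity, gives $\lambda\le C$.

From now on $\omega$ is tame.

(b) Take a boundary point off the axis where $\omega\ne0$. The horizontal ray leaving it lies in $\mathcal M$. On this ray, (8), (12) and (14) give

$$
|\nabla\Omega|\le\frac{C}{\rho^2u^3}\le\frac C{\rho^2}\min\left(1,\frac{\rho^3}{u_H^3}\right).
$$

Integrating to infinity yields $\lambda\le C/u_H$.

Let $\tilde\omega$ be a fixed smooth axisymmetric extension of $\omega$, vanishing outside $\mathcal K$. Testing the equation for $\Omega$ with $\Omega-\lambda\tilde\omega$, and using (4) and (12), we get

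$$
\mathcal D=\frac\lambda2\int w\rho^2\nabla\Omega\cdot\nabla\tilde\omega\,dx\le C\lambda\max_{\mathcal K}\psi^4\sqrt Q\le C\lambda u_H^4\le C\lambda^{-3}.
$$

Since $\lambda$ is bounded, (14) gives $m\le C\lambda^{-3}$. By Lemma 7 and the compactness of $\mathcal T$, the solutions with $\lambda\ge\lambda_0>0$ form a compact set. Hence the supremum of $\lambda$ is attained.

(c) We use the following continuation theorem [17, Theorem 3.2]. Let $\mathcal T:[0,\infty)\times\mathcal X\to\mathcal X$ be continuous and compact, with $\mathcal T(0,\cdot)\equiv h_0$. Then the component of its fixed point set containing $(0,h_0)$ is unbounded.

By (a), $\lambda$ is bounded on this component, so $\|h\|$ is unbounded. By Lemma 7, $m$ is unbounded too. Since $m$ is continuous, it takes every value in $[m_0,\infty)$.

(d) Fix a small $\lambda>0$. By (b) and Lemma 7, all fixed points with parameter at least $\lambda$ lie in one ball. There are none for large parameter, so the degree on that ball is $0$. The degree on the unit ball about $h_0$ is $1$. Hence there is a second fixed point, with $\|h-h_0\|>1$.

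Suppose its mass stayed bounded along a sequence $\lambda\to0$. Lemma 7 would then bound $\|h\|$, and (15) would force $h\to h_0$, a contradiction. ∎

## 5. Concluding remarks

The horizon rotation data of [1] can be realised with the maximal lapse, on every Brill background, for any number of coaxial black holes and with no restriction on their spins. With this lapse the angular momenta and the conformal shear remain free. The angular velocity does not: it is bounded, and for tame profiles it fails to determine the data. The branches in Theorem 2 have the same qualitative form as those computed in [10], where the shift also has a component normal to the horizon.

For $b=0$, small linear momenta can be added as in [1]. One adds the Bowen–York tensor [18] to the conformal extrinsic curvature and solves again for $\psi$ with the marginally trapped boundary condition. At zero momentum the linearised operator is $\mathcal L-\frac78Q$ with Neumann conditions. It is invertible, so the implicit function theorem applies. The resulting data satisfy the constraints exactly, but the XCTS relation between $K$, the lapse and the shift is no longer imposed.

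Several questions remain open. The Liouville theorem uses axisymmetry, so the full XCTS system for orbiting black holes is not covered. Nor is a lapse that vanishes on the horizon, such as the Kerr lapse itself; by (1), that condition would exclude non-uniform rotation. We do not know whether parts (b)–(d) of Theorem 2 hold without the condition at the poles. As in [1], the boundary spheres are marginally trapped but need not be outermost. We make no claim about the waveforms of these data.
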